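\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{IntroThm}{Theorem}
\newtheorem{IntroCor}[IntroThm]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\setcounter{tocdepth}{1}

\title[Real planes on complete intersections]{Abundance of real odd-dimensional planes on complete intersections}
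\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of real $(2k-1)$-planes on a general real complete intersection of odd degree is bounded below by an Euler number on a real Grassmannian. Finashin and Kharlamov estimated this Euler number for lines and for $3$-planes, and left its size open for planes of higher dimension.

For every $k$, we show that on intersections of many hypersurfaces of the same large odd degree, the Euler number is, on a logarithmic scale, about the square root of the number of complex planes. The estimate holds when the number of equations lies in a set with bounded gaps. The case of a single hypersurface is not settled here.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Throughout the paper $k\ge2$ is an integer, $d\ge3$ is an odd integer, and
\[
D:=\binom{d+2k-1}{2k-1}
\]
is the dimension of the space of forms of degree $d$ in $2k$ variables. Our aim is to bound from below the number of real $(2k-1)$-planes on a general real complete intersection of hypersurfaces of degree $d$, when the number of complex planes is finite.

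That a signed count can force a real enumerative problem to have very many solutions was observed by Itenberg-Kharlamov-Shustin \cite{IKS}, for rational plane curves. Finashin-Kharlamov \cite{FKLines} and Okonek-Teleman \cite{OT} showed that the signed count of real lines on a hypersurface of degree $d$ is $d!!$, which on a logarithmic scale is the square root of the complex count. In \cite{FK}, Finashin and Kharlamov proved that the logarithm of the signed count of $3$-planes is $\frac1{12}d^3\log d+O(d^3)$. They point out that a signed count exists for planes of each odd dimension, give an integral formula for it, and leave open the problem of estimating it. The existence of real planes in sufficiently large ambient dimension had been studied by Debarre-Manivel \cite{DM}. We know of no published lower bound of the square-root type for planes of dimension five or more.

The difficulty is visible in the integral formula. For $3$-planes the integrand is real and has constant sign. For $k\ge3$ it oscillates, and its size by itself says nothing about the size of the integral.

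We treat all $k$ at once, at the price of taking many equations. For $s\ge1$, consider the intersection of $2ks$ hypersurfaces of degree $d$ in $\P^{n-1}$, where
\[
n=n(s):=2k+sD.
\]
A general such intersection contains a finite number $N^\C(s)$ of complex $(2k-1)$-planes. Let $N(s)$ be the absolute value of the signed count of the real ones (see \S\ref{sec:Count}). Every general real complete intersection of this type contains at least $N(s)$ real $(2k-1)$-planes.

\begin{IntroThm}\label{thm:Main}
For each $k\ge2$ there is a $d_0$ with the following property. For each odd $d\ge d_0$ there is an integer $R$ such that, among any $R$ consecutive sufficiently large integers, there is an $s$ with
\[
\Big(\frac{d}{6k}\Big)^{k(n-2k)}\le N(s)\le d^{\,k(n-2k)}.
\]
\end{IntroThm}

The complex count is $d^{\,2k(n-2k)}$ up to a factor of polynomial size in $s$ (Lemma~\ref{lem:Complex}). This gives the square-root law.

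\begin{IntroCor}\label{cor:Main}
For $k\ge2$ and odd $d\ge d_0$ we have
\[
\frac12-\frac{\log 6k}{2\log d}\ \le\ \limsup_{s\to\infty}\frac{\log N(s)}{\log N^\C(s)}\ \le\ \frac12 .
\]
\end{IntroCor}

This falls short of a full answer to the problem of \cite{FK} in two respects. We obtain nothing for a single hypersurface, since $s$ must be large in terms of $d$. Also, the lower bound is proved for a set of $s$ with bounded gaps, and not for all large $s$.

We first write $k!\,N(s)$ as the absolute value of the constant term of $F^s\Delta$, for explicit Laurent polynomials $F$ and $\Delta$. In \S\ref{sec:Growth} we prove a dichotomy for such sequences. Under a condition on $F$ at infinity, the sequence either vanishes from some point on, or grows at least as fast as the powers of the \emph{smallest} non-zero critical value of $F$. A congruence rules out the first alternative, so we never need to know which critical points contribute to the integral. The condition at infinity is checked in \S\ref{sec:Weights}. In \S\ref{sec:Critical} we show that every non-zero critical value of $F$ is almost as large as the maximum of $|F|$ on the compact torus.

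Several of the tools are classical. Difference equations for integrals of products of powers, obtained from the twisted de Rham complex, go back to Aomoto \cite{Aomoto}; see also Loeser-Sabbah \cite{LS}. Critical points of such products were studied by Varchenko \cite{Var}, and by means of logarithmic forms by Silvotti \cite{Silvotti}. Our growth estimate for the difference equation is of Poincar\'e-Perron type, as in \cite{Pituk}. The non-vanishing rests on a theorem of Duistermaat-van der Kallen \cite{DvdK}, combined with the simplest of the congruences for constant terms studied in \cite{SvS}.

\section{The signed count}\label{sec:Count}

Let $S$ be the tautological subbundle on the Grassmannian $\Gr_{2k}(\R^n)$, with $n=2k+sD$. A system of $2ks$ real forms of degree $d$ defines a section of
\[
E:=(\Sym^dS^\vee)^{\oplus 2ks}\cong(\Sym^dS^\vee\otimes\C)^{\oplus ks},
\]
whose zeros are the real $(2k-1)$-planes on which all the forms vanish. The rank of $E$ is $2ksD$, the dimension of the Grassmannian. These sections generate $E$, so for a general system all zeros are transverse. The same holds over $\C$.

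We index the monomials of degree $d$ in $2k$ variables by the set
\[
\sM:=\{(a,b)\in\Z_{\ge0}^k\times\Z_{\ge0}^k\mid |a|+|b|=d\},
\]
which has $D$ elements. For $m=(a,b)\in\sM$ we put
\[
\ell_m(x):=\sum_{i=1}^k(a_i-b_i)x_i .
\]
Since $d$ is odd, no $\ell_m$ is zero, and each coordinate $x_i$ occurs among the $\ell_m$. The involution $(a,b)\mapsto(b,a)$ has no fixed point, so $D$ and $n$ are even. Thus $\Gr_{2k}(\R^n)$ is orientable. The bundle $E$ is oriented by its complex structure, and we define
\[
N(s):=\Big|\int_{\Gr_{2k}(\R^n)}e(E)\Big|.
\]
This is a lower bound for the number of zeros of a transverse section.

We write $\CT$ for the constant term of a Laurent polynomial, and set
\begin{equation}\label{eqn:F}
P:=\prod_{m\in\sM}\ell_m,\qquad F:=\frac{P^k}{(x_1\cdots x_k)^D},\qquad \Delta:=\prod_{i\ne j}\Big(1-\frac{x_i^2}{x_j^2}\Big).
\end{equation}
Permutations and sign changes of the variables permute the factors of $P$, so $P$ is a symmetric polynomial in the $x_i^2$. Both $F$ and $\Delta$ are symmetric, homogeneous of degree zero, and have integer coefficients. On the compact torus $\Delta$ is non-negative, and $\CT(\Delta)=k!$.

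The next formula is the integral formula of \cite{FK}, in the case we need.

\begin{proposition}\label{prop:Formula}
We have $N(s)=|\CT(F^s\Delta)|/k!$, and $N(s)\le d^{\,kDs}$.
\end{proposition}

\begin{proof}
Let $\phi$ be a symmetric polynomial of degree $kq$ in the Chern roots $y_i$ of the dual tautological bundle on $\Gr_k(\C^{k+q})$. Its integral is the coefficient of the Schur polynomial $(y_1\cdots y_k)^q$ in $\phi$. By the orthogonality of Schur polynomials,
\begin{equation}\label{eqn:Weyl}
\int_{\Gr_k(\C^{k+q})}\phi=\frac1{k!}\CT\Big(\frac{\phi(y)}{(y_1\cdots y_k)^q}\prod_{i\ne j}\Big(1-\frac{y_i}{y_j}\Big)\Big).
\end{equation}

Put $2q=sD$. Sending the Pontryagin class $p_j(S)$ to the $j$th elementary symmetric function of the $y_i$ defines an isomorphism
\[
H^*(\Gr_{2k}(\R^{2k+2q}),\Q)\cong H^*(\Gr_k(\C^{k+q}),\Q);
\]
see \cite{Borel} and \cite[\S3]{FK}. This isomorphism preserves integrals up to sign. Indeed, $p_k(S)^q=\pm e((S^\vee)^{\oplus2q})$ has integral $\pm1$, because $2q$ independent linear forms give a section with a single transverse zero.

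In rational cohomology, $S^\vee\otimes\C$ has Chern roots $\pm x_1,\ldots,\pm x_k$, with $x_i^2=y_i$. The Chern roots of its $d$th symmetric power are the $\ell_m$, so $e(E)=P^{ks}$. The formula now follows from \eqref{eqn:Weyl}. For the upper bound, note that $|\ell_m|\le d$ on the compact torus, so that $|F|\le d^{\,kD}$ there.
\end{proof}

\begin{ex}
For $k=2$ and $d=3$ we find $F=\big(9(17-4t-4t^{-1})\big)^4$, with $t=x_1^2/x_2^2$. On the compact torus this takes values between $81^4$ and $225^4$, and a lower bound for $N(s)$ follows at once. For $k\ge3$ we have no such positivity at our disposal.
\end{ex}

\begin{lemma}\label{lem:Complex}
For fixed $k$ and $d$ there is a constant $c>0$ such that
\[
N^\C(s)\sim c\,s^{-(4k^2-1)/2}\,d^{\,2kDs}\qquad(s\to\infty).
\]
\end{lemma}

\begin{proof}
By \eqref{eqn:Weyl} for $\Gr_{2k}(\C^n)$, the number $(2k)!\,N^\C(s)$ is the mean value of $G^s\prod_{i<j}|z_i-z_j|^2$ on $(S^1)^{2k}/S^1$, where
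\[
G:=(z_1\cdots z_{2k})^{-D}\prod_{a\in\Z_{\ge0}^{2k},\ |a|=d}(a\cdot z)^{2k}.
\]
We have $|G|\le d^{\,2kD}$, and the factors $(d-1)z_i+z_j$ show that equality holds only at the identity.

The function $G/d^{\,2kD}$ is the characteristic function of a finitely supported probability measure on the vectors with coordinate sum zero. This measure is invariant under permutations and is not a point mass. It therefore has mean zero and non-degenerate covariance. Hence, with $z_j=e^{\sqrt{-1}\,\theta_j}$, we have
\[
G/d^{\,2kD}=\exp\big(-Q(\theta)+O(|\theta|^3)\big)
\]
near the identity, for a positive definite quadratic form $Q$. The leading term of the weight is $\prod_{i<j}(\theta_i-\theta_j)^2$. Rescaling $\theta$ by $s^{-1/2}$ and using dominated convergence gives the result.
\end{proof}

\section{Constant terms of powers}\label{sec:Growth}

We use the following result.

\begin{theorem}[Duistermaat-van der Kallen \cite{DvdK}]\label{thm:DvdK}
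Let $f$ be a complex Laurent polynomial in several variables whose Newton polytope contains the origin. Then $\CT(f^t)\ne0$ for some $t\ge1$.
\end{theorem}

\begin{lemma}\label{lem:NonZero}
$N(s)\ne0$ for infinitely many $s$.
\end{lemma}

\begin{proof}
As $F$ is symmetric and homogeneous of degree zero, the average of the permutations of any of its exponent vectors is zero. Theorem~\ref{thm:DvdK} thus gives a $t\ge1$ with $\CT(F^t)\ne0$.

Let $p>2k$ be a prime not dividing $\CT(F^t)$. We have
\[
F(x)^{tp}\equiv F(x_1^p,\ldots,x_k^p)^t\pmod p .
\]
Each variable occurs in $\Delta$ with exponents of absolute value at most $2k-2$, so only the constant term of $\Delta$ has all its exponents divisible by $p$. Therefore
\[
\CT(F^{tp}\Delta)\equiv k!\,\CT(F^t)\not\equiv0\pmod p. \qedhere
\]
\end{proof}

We now turn non-vanishing into growth. Let $T\cong(\C^\times)^h$ be a torus with $h\ge1$, let $f$ be a non-zero regular function on $T$, and let $U\subset T$ be the affine open subset on which $f\ne0$. We say that $f$ is \emph{non-resonant} if $U$ is the complement of a simple normal crossing divisor $B$ in a smooth projective variety $Y$, such that:
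\begin{enumerate}
\item[(i)] $f$ has non-zero order along each component of $B$;
\item[(ii)] there is an effective ample divisor $H$ whose support is $B$.
\end{enumerate}

\begin{proposition}\label{prop:Growth}
Let $f$ be non-resonant and let $g$ be a regular function on $T$. Suppose that $a_s:=\CT(f^sg)$ is non-zero for infinitely many $s$. Let $\rho>0$ satisfy $\rho<|f(z)|$ for every critical point $z$ of $f$ in $U$. Then there is an integer $R\ge1$ such that
\[
\max_{0\le j<R}|a_{s+j}|\ge\rho^s
\]
for all sufficiently large $s$.
\end{proposition}

\begin{proof}
\emph{Step 1: integration by parts.} Let $\omega_0$ be the invariant top-degree form on $T$ with integral $1$ over the compact torus. If $\omega$ is a regular form on $U$, then $f^s\omega$ is regular on $T$ for large $s$. For $\omega$ of top degree, let $\Lambda_s(\omega)$ be the integral of $f^s\omega$ over the compact torus. Put $\alpha:=\dd f/f$. For large $s$ we have
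\begin{equation}\label{eqn:Parts}
a_s=\Lambda_s(g\omega_0),\quad \Lambda_{s+1}(\omega)=\Lambda_s(f\omega),\quad \Lambda_s(\dd\eta+s\,\alpha\wedge\eta)=0 .
\end{equation}
Here $\eta$ is a regular $(h-1)$-form on $U$, and the last identity is Stokes' theorem for $f^s\eta$. We will apply these identities only on fixed finite-dimensional spaces of forms, so one lower bound on $s$ suffices for all of them.

\smallskip
\emph{Step 2: reduction to the critical scheme.} Write $\Omega^p:=\Omega^p_Y(\log B)$. The form $\alpha$ is a global section of $\Omega^1$, and its residues are the orders of $f$. By (i), this section does not vanish at any point of $B$. Its zero scheme $Z$ is thus projective and contained in the affine variety $U$. So $Z$ is finite, and its points are the critical points of $f$ in $U$.

Let $J:=H^0(Z,\Omega^h|_Z)$. The cokernel of $\alpha\wedge-:\Omega^{h-1}\to\Omega^h$ is $\Omega^h|_Z$. By (ii) and Serre vanishing, the sequence
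\begin{equation}\label{eqn:Koszul}
H^0(Y,\Omega^{h-1}(bH))\xrightarrow{\alpha\wedge-}H^0(Y,\Omega^h(bH))\xrightarrow{\ \pi\ }J\to0
\end{equation}
is exact for all $b\ge b_0$, where $\pi$ is restriction to $Z$. Increasing $b_0$, we may assume that $g\omega_0$ lies in $W_0:=H^0(Y,\Omega^h(b_0H))$. Choose $b\ge b_0$ so that $W:=H^0(Y,\Omega^h(bH))$ contains $fW_0$.

Let $\sigma:J\to W_0$ be a linear section of $\pi$. By \eqref{eqn:Koszul} there is a linear map $\kappa:W\to H^0(Y,\Omega^{h-1}(bH))$ with
\[
w=\sigma\pi(w)+\alpha\wedge\kappa(w)\qquad(w\in W).
\]
Since $H$ is supported on $B$, exterior differentiation sends $\Omega^{h-1}(bH)$ to $\Omega^h(bH)$. Thus $K:=\dd\circ\kappa$ is an endomorphism of $W$, and \eqref{eqn:Parts} gives
\[
\Lambda_s\big((1+K/s)w\big)=\Lambda_s(\sigma\pi(w)).
\]
Set $\lambda_s:=\Lambda_s\circ\sigma\in J^\vee$ and $\pi_s:=\pi\circ(1+K/s)^{-1}$. For large $s$ we then have $\Lambda_s=\lambda_s\circ\pi_s$ on $W$, and so
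\begin{equation}\label{eqn:System}
\lambda_{s+1}=\lambda_s\circ A(s),\qquad a_s=\lambda_s(u(s)),
\end{equation}
where $A(s):=\pi_s\circ f\circ\sigma$ and $u(s):=\pi_s(g\omega_0)$.

Both $A$ and $u$ are rational functions of $s$, regular at $s=\infty$. Moreover, $A(\infty)$ is multiplication by $f$ on $J$. Its eigenvalues are the numbers $f(z)$, $z\in Z$.

\smallskip
\emph{Step 3: growth.} The functional $\lambda_s$ could be large while its value on $u(s)$ is small. We therefore pass to the subsystem generated by $u$.

Define a semilinear operator $\tau$ on $J\otimes\C(s)$ by $(\tau v)(s):=A(s)v(s+1)$. For large integers $s$, put $\langle v\rangle_s:=\lambda_s(v(s))$. By \eqref{eqn:System},
\[
\langle\tau v\rangle_s=\langle v\rangle_{s+1},\qquad \langle\tau^ju\rangle_s=a_{s+j}.
\]
Our hypothesis implies $u\ne0$. Let $M$ be the $\C(s)$-span of the $\tau^ju$, $j\ge0$, and let $R$ be its dimension. Then $M$ is stable under $\tau$ and has the basis $u,\tau u,\ldots,\tau^{R-1}u$.

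Let $\sO\subset\C(s)$ be the local ring at $\infty$. The submodule $M\cap(J\otimes\sO)$ of $J\otimes\sO$ is saturated and stable under $\tau$. It thus has a basis $v_1,\ldots,v_R$ whose values at $\infty$ are linearly independent, and
\[
\tau v_i=\sum_jC_{ij}(s)v_j,\qquad C_{ij}\in\sO .
\]
Evaluating at $\infty$, we see that the $v_i(\infty)$ span an $A(\infty)$-stable subspace. The eigenvalues of $C(\infty)$ are therefore among the $f(z)$, $z\in Z$.

Choose $\rho'>\rho$ smaller than the moduli of all these eigenvalues, and choose a norm on $\C^R$ for which $\|C(\infty)^{-1}\|<1/\rho'$. The vectors $y_s:=(\langle v_i\rangle_s)_i$ satisfy $y_{s+1}=C(s)y_s$. Hence $\|y_{s+1}\|\ge\rho'\|y_s\|$ for all large $s$.

For large $s$, the number $a_s$ is a linear combination of the entries of $y_s$. Thus $y_s\ne0$ for arbitrarily large $s$, and so $\|y_s\|\ge c\rho'^{\,s}$ for some $c>0$ and all large $s$. Conversely, each entry of $y_s$ is a linear combination of $a_s,\ldots,a_{s+R-1}$, with coefficients that are fixed rational functions of $s$. These coefficients grow at most polynomially. Since $\rho'>\rho$, the result follows.
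\end{proof}

\section{The weights of a symmetric power}\label{sec:Weights}

We return to the function $F$ of \eqref{eqn:F}. We view it as a regular function on the torus $T\subset\P^{k-1}_\C$ on which all coordinates are non-zero. Then $U$ is the complement of the hyperplanes $\ell_m=0$, $m\in\sM$.

\begin{lemma}\label{lem:Spread}
Let $x\in\C^k$ satisfy $\max_i|x_i|=1$, and let $t\ge0$. Then
\[
\#\{m\in\sM\mid |\ell_m(x)|\le t\}\le\frac{2k(t+1)}{d}\,D .
\]
\end{lemma}

\begin{proof}
We may assume that $|x_1|=1$. Fix the $a_i$ and $b_i$ for $i\ge2$. Then $a_1+b_1$ is fixed, so the remaining values $\ell_m(x)$ lie on a real line in $\C$, with consecutive values at distance $2$. At most $t+1$ of them lie in a disc of radius $t$. The number of choices for $(a_i,b_i)_{i\ge2}$ is
\[
\binom{d+2k-2}{2k-2}=\frac{2k-1}{d+2k-1}\,D\le\frac{2k}{d}\,D. \qedhere
\]
\end{proof}

By a \emph{flat} we mean a non-empty intersection in $\P^{k-1}$ of one or more of the hyperplanes $\ell_m=0$. For a flat $X$, put
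\[
\nu(X):=k\cdot\#\{m\in\sM\mid\ell_m|_X=0\}-D\cdot\#\{i\mid x_i|_X=0\}.
\]

\begin{proposition}\label{prop:NonRes}
Suppose that $d>2k^2$. Then $\nu(X)\ne0$ for every flat $X$, and $F$ is non-resonant.
\end{proposition}

\begin{proof}
If no coordinate vanishes on $X$, then $\nu(X)>0$. Otherwise, we apply Lemma~\ref{lem:Spread} with $t=0$ to a point of $X$, which gives
\[
\nu(X)\le\frac{2k^2}{d}\,D-D<0 .
\]

Let $\beta:Y\to\P^{k-1}$ be obtained by blowing up the strict transforms of the flats, in order of increasing dimension. By De Concini-Procesi \cite{DP}, $Y$ is smooth, and $B:=Y\setminus U$ is a simple normal crossing divisor with one component $B_X$ for each flat $X$. The pull-back of the hyperplane $\ell_m=0$ is the sum of the $B_X$ for the flats $X$ that it contains. Thus $F$ has order $\nu(X)$ along $B_X$, which proves (i).

Since $\beta$ is a composition of blow-ups, there is a $\beta$-ample divisor supported on the exceptional locus. Adding to it a large multiple of the pull-back of the sum of all our hyperplanes gives a divisor $H$ as in (ii).
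\end{proof}

\section{Critical values}\label{sec:Critical}

By Lemma~\ref{lem:Spread}, most of the factors of $P$ have size comparable to $d$ at any given point. So $F$ can be small only at points extremely close to one of the hyperplanes. We show that critical points are not of this kind. Put
\[
L:=2k^2Dd^{\,k}.
\]

\begin{lemma}\label{lem:Distance}
Suppose that $d>2k^2$. Let $x\in\C^k$ represent a critical point of $F$ in $U$, with $\max_i|x_i|=1$. Then $|\ell_m(x)|\ge L^{-k}$ for all $m\in\sM$.
\end{lemma}

\begin{proof}
The vanishing of $\dd F/F$ at $x$ means that
\begin{equation}\label{eqn:Critical}
k\sum_{m\in\sM}\frac{\ell_m(v)}{\ell_m(x)}-D\sum_{i=1}^k\frac{v_i}{x_i}=0\qquad\text{for all }v\in\C^k.
\end{equation}
Recall that the coordinates occur among the $\ell_m$. So the left side is a combination of ratios $\ell_m(v)/\ell_m(x)$, with coefficients whose absolute values sum to at most $2kD$.

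We choose a basis $\phi_1,\ldots,\phi_k$ of the dual of $\C^k$ from among the $\ell_m$, as follows. Let $V_j$ denote the span of $\phi_1,\ldots,\phi_j$, with $V_0=0$. We take for $\phi_{j+1}$ a form $\ell_m\notin V_j$ with $|\ell_m(x)|$ minimal. Put $t_j:=|\phi_j(x)|$. Then $0<t_1\le\cdots\le t_k$, and $t_1=\min_m|\ell_m(x)|$.

The coefficient vectors of the $\ell_m$ are integral and have length at most $d$. By Cramer's rule and Hadamard's inequality, each $\ell_m$ is a linear combination of the $\phi_j$ with coefficients of absolute value at most $d^{\,k}$. Applying this to a coordinate with $|x_i|=1$ gives
\[
t_k\ge1/(kd^{\,k})\ge1/L .
\]

Now fix $1\le j<k$, and define $v\in\C^k$ by
\[
\phi_i(v)=\phi_i(x)\ \text{ for }i\le j,\qquad \phi_i(v)=0\ \text{ for }i>j .
\]
If $\ell_m\in V_j$, then $\ell_m(v)/\ell_m(x)=1$. The terms of \eqref{eqn:Critical} belonging to forms in $V_j$ therefore add up to $\nu(X)$, where $X$ is the flat $\phi_1=\cdots=\phi_j=0$. If $\ell_m\notin V_j$, then $|\ell_m(v)|\le kd^{\,k}t_j$ and $|\ell_m(x)|\ge t_{j+1}$. As $\nu(X)$ is a non-zero integer by Proposition~\ref{prop:NonRes}, equation \eqref{eqn:Critical} yields
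\[
1\le|\nu(X)|\le2kD\cdot kd^{\,k}\cdot\frac{t_j}{t_{j+1}}=L\,\frac{t_j}{t_{j+1}}.
\]
Thus $t_j\ge t_{j+1}/L$ for all $j<k$, and so $t_1\ge L^{-k}$.
\end{proof}

\begin{proposition}\label{prop:Values}
For each $k$ there is a $d_0>2k^2$ such that, for odd $d\ge d_0$, every critical point $x$ of $F$ in $U$ satisfies
\[
|F(x)|>\Big(\frac d{6k}\Big)^{kD}.
\]
\end{proposition}

\begin{proof}
Normalize $x$ so that $\max_i|x_i|=1$. Let $\psi(t)$ be the proportion of the $m\in\sM$ with $|\ell_m(x)|\le t$. By Lemma~\ref{lem:Spread},
\[
\psi(t)\le\min\Big(1,\frac{2kt}d\Big)+\frac{2k}d .
\]
By Lemma~\ref{lem:Distance}, all the $|\ell_m(x)|$ lie in $[L^{-k},d]$. Hence
\[
\frac1D\sum_{m\in\sM}\log\frac d{|\ell_m(x)|}=\int_{L^{-k}}^d\psi(t)\,\frac{\dd t}t\le1+\log2k+\epsilon_d,
\]
where $\epsilon_d:=(2k/d)\log(dL^k)$. Since $|x_1\cdots x_k|\le1$, this gives
\[
|F(x)|\ge|P(x)|^k\ge\Big(\frac d{2k\,e^{1+\epsilon_d}}\Big)^{kD}.
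\]
For fixed $k$, $L$ is a polynomial in $d$, so $\epsilon_d\to0$ as $d\to\infty$. As $2e<6$, the result follows.
\end{proof}

\section{The lower bound}\label{sec:Proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Take $d_0$ as in Proposition~\ref{prop:Values} and let $d\ge d_0$ be odd. Note that $k(n-2k)=kDs$. The upper bound is part of Proposition~\ref{prop:Formula}.

Put $\rho_0:=(d/6k)^{kD}$. By Proposition~\ref{prop:NonRes}, $F$ is non-resonant, so it has only finitely many critical points in $U$. By Proposition~\ref{prop:Values}, we may choose $\rho>\rho_0$ smaller than $|F(x)|$ for all these critical points $x$. By Lemma~\ref{lem:NonZero}, Proposition~\ref{prop:Growth} applies to $f=F$ and $g=\Delta$. It gives an $R$ such that
\[
\max_{0\le j<R}N(s+j)\ge\rho^s/k!
\]
for all large $s$. When $s$ is large, the right side exceeds $\rho_0^{s+j}$ for each $j<R$. This proves the lower bound.
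\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Main}]
By Lemma~\ref{lem:Complex}, $\log N^\C(s)\sim2kDs\log d$. Proposition~\ref{prop:Formula} gives $\log N(s)\le kDs\log d$ for all $s$. Theorem~\ref{thm:Main} gives $\log N(s)\ge kDs\log(d/6k)$ for infinitely many $s$.
\end{proof}

\begin{remarks}
1. Over a field $K$ of characteristic different from two, the count of planes has a refinement in the Grothendieck-Witt ring $\GW(K)$; see Levine \cite{Levine} for the Witt-valued Euler classes of symmetric powers and the case of lines. By Bachmann-Wickelgren \cite{BW}, for a suitable choice of orientation the refined count in our situation is
\[
N(s)\,\langle1\rangle+\frac{N^\C(s)-N(s)}2\,\big(\langle1\rangle+\langle-1\rangle\big).
\]
Thus Theorem~\ref{thm:Main} also estimates the dimension of the anisotropic part of this form over every formally real field.

2. The estimates of \S\ref{sec:Weights} and \S\ref{sec:Critical} do not involve $s$. The number of equations has to be large only in \S\ref{sec:Growth}, where this is used to exclude cancellation between the contributions of different critical points. Our argument does not exclude such cancellation for a single hypersurface.
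\end{remarks}

\end{document}
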